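\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem \ref{main} (Main Theorem)}
\newtheorem*{thmB}{Theorem \ref{hilb}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\supp}{supp}

\title{Homogeneous Liaison and Exponentially Long Sequences of Links}
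\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several papers have asked whether a homogeneously licci ideal can be linked to a complete intersection while keeping the degrees of the links under control. We show that no polynomial control is possible. In characteristic zero and in every grade $c\geq 3$, we construct homogeneously licci ideals with $c+2$ generators, of degrees polynomial in $N$, that need only $O(N)$ links locally. Yet every sequence of homogeneous links to a complete intersection passes through $2^N$ consecutive ideals that contain no nonzero form of degree at most $2^N$. It follows that the structure found by Gaeta and by Lazarsfeld and Rao in codimension two does not extend to the licci class in any higher codimension. We also answer a question of Huneke and Ulrich, by giving a zero-dimensional homogeneously licci ideal whose Hilbert function is not that of any licci monomial ideal.
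\end{abstract}
\maketitle

\section{Introduction}

Two proper ideals $I$ and $J$ of a Gorenstein ring are \textit{directly linked}, written $I\sim J$, if $J=C:I$ and $I=C:J$ for some complete intersection $C$. An ideal is \textit{licci} if finitely many links join it to a complete intersection. A homogeneous ideal of $R=k[x_1,\dots,x_d]$ is \textit{homogeneously licci} if this can be done with homogeneous links. We write $\m=(x_1,\dots,x_d)$, and $\indeg I$ for the least degree of a nonzero form in $I$.

Over a local ring with infinite residue field, Huneke and Ulrich \cite{HU88} showed that general links give an optimal route from a licci ideal to a complete intersection. General links destroy the grading, and this has led to a search for a graded substitute.

\begin{question}\label{Q1}
Is there a numerically efficient way to link a homogeneously licci ideal to a complete intersection by homogeneous links?
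\end{question}

In grade $2$ it suffices to link by forms of least possible degree at each step (Gaeta \cite{Ga52}), and the same holds for Gorenstein ideals of grade $3$ (Migliore and Nagel \cite{MN08}). Huneke, Migliore, Nagel, and Ulrich \cite{HMNU07} showed that this procedure can get stuck. Chong \cite{Ch16} then considered \textit{sequentially bounded} links, where the degrees of the regular sequences are only required not to increase. Keyton \cite{Ke19} found homogeneously licci ideals for which this also fails. Each of these examples defeats one strategy, but all of them reach a complete intersection in a few links of moderate degree.

There is also a geometric form of the question. In codimension two, every arithmetically Cohen--Macaulay scheme comes from a complete intersection by ascending elementary biliaisons. The Lazarsfeld--Rao property gives the same description of the other even liaison classes, starting from their minimal elements (see \cite{BBM91}, \cite{Ha03}). In higher codimension the analogue for Gorenstein biliaison fails \cite{HSS08}. To our knowledge, the analogue for licci schemes and complete intersection biliaison has remained undecided.

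Our main result answers all of these forms of Question \ref{Q1} in the negative, by an exponential margin.

\begin{thmA}
Fix $c\geq 3$. There is a constant $K$ with the following property. Let $k$ be a field of characteristic zero, $d\geq c$, and $N\geq 1$. Then $R=k[x_1,\dots,x_d]$ contains a grade $c$ perfect ideal $I$, generated by $c+2$ forms of degree at most $KN^{2c+4}$, such that:
\begin{enumerate}[i.]
\item $I_\m$ is joined to a complete intersection by at most $KN$ links in $R_\m$;
\item $I$ is joined to a complete intersection by at most $K^N$ homogeneous links;
\item every sequence of homogeneous links from $I$ to a complete intersection contains $2^N$ consecutive ideals of initial degree greater than $2^N$.
\end{enumerate}
\end{thmA}

Thus the homogeneous linking number, in the terminology of \cite{MMM26}, can be exponential in the local one. Already for five forms in three variables, neither the number of links needed nor their degrees can be bounded by a polynomial in the degrees of the generators. Property iii.\ also occurs for reduced sets of points in $\mathbb P^c$ (Corollary \ref{points}), and it persists under flat deformation. Hence, for large $N$, these ideals do not come from a complete intersection by ascending biliaisons, even if a final deformation is allowed (Corollary \ref{LR}). We treat only the licci class, and we have not tried to optimize the exponent $2c+4$.

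Our second result concerns the following question, for which \cite{Ke19} gives supporting evidence.

\begin{question}[Huneke and Ulrich \cite{HU07}]\label{Q2}
Does every zero-dimensional homogeneously licci ideal share its Hilbert function with a licci monomial ideal?
\end{question}

This is a licci counterpart of the Eisenbud--Green--Harris conjecture, which was Chong's motivation and for which a proof in characteristic zero has now been announced \cite{OAI26}. See \cite{Bo26} and \cite{HPU26} for recent work on the numerical invariants of licci ideals. The answer to Question \ref{Q2} is no.

\begin{thmB}
Let $k$ be an infinite field. The ideal
\[ (xz,\ y^4,\ (x+z)y^3,\ y^2z^2,\ x^7,\ yz^{10},\ z^{13})\subseteq k[x,y,z] \]
is homogeneously licci, and its quotient has Hilbert function
\[ (1,3,5,7,6,5,5,4,3,2,2,1,1).\]
No licci monomial ideal of $k[x,y,z]$ has this Hilbert function.
\end{thmB}

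The difficulty in the Main Theorem is that part iii.\ concerns all sequences of links, including those that use non-minimal generators of arbitrarily large degree. We handle them through the connection between linkage and Kac--Moody algebras developed by Guerrieri, Ni, and Weyman (\cite{GNW24}, \cite{GNW25}; see also \cite{SW21}, \cite{FNTW24}). The new step is to attach to any sequence of homogeneous links a path in a fixed Weyl group orbit, and to show that this path avoids a large ball. The Weyl group acts on a hyperbolic space, and going around the ball takes exponentially many steps. Inhomogeneous links escape the argument because their path need not end at the prescribed point.

The paper is organized as follows. Section 2 describes links in terms of a highest weight module. Section 3 constructs the ideals and proves parts i.\ and ii.\ of Theorem \ref{main}. Section 4 proves part iii.\ and the two corollaries. Section 5, which is independent of the others, proves Theorem \ref{hilb}. Appendix A contains the computations with the Casimir operator, and Appendix B contains the estimate in hyperbolic space.

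\section{Links and Highest Weight Modules}

Except in Section 5, $k$ has characteristic zero and $c\geq 3$ is fixed. Constants implied by $O(\cdot)$ depend only on $c$. The unit ideal has grade $\infty$. We begin with two standard facts.

\begin{lem}\label{standard}
Let $A$ be a regular local ring, $C$ a complete intersection of grade $c$, and $I\supseteq C$ either perfect of grade $c$ or the unit ideal. Set $J=C:I$.
\begin{enumerate}[i.]
\item $J$ is perfect of grade $c$ or the unit ideal, and $C:J=I$.
\item Let $\bar A$ be the quotient of $A$ by a sequence that is regular on $A$ and on $A/C$. Then the sequence is regular on $A/I$ and $A/J$ (when these are nonzero), and $J\bar A=C\bar A:I\bar A$.
\end{enumerate}
\end{lem}

Part i.\ is from \cite{PS74}. Part ii.\ follows from \cite[Proposition 3.3.3]{BH98}, since $A/I$ and $A/J$ are maximal Cohen--Macaulay over $A/C$ and $J/C=\operatorname{Hom}(A/I,A/C)$.

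It is convenient to go one step past the complete intersection. A \textit{linking sequence} is a sequence of ideals $I_0,\dots,I_l$, ending with the unit ideal, such that $I_{j+1}=C_j:I_j$ for complete intersections $C_j\subseteq I_j$ of grade $c$. A sequence of links to a complete intersection becomes a linking sequence when the unit ideal is appended. Conversely, if $I_0$ is perfect of grade $c$, the terms before the first unit ideal form a sequence of links to a complete intersection.

We use \cite{Kac} for Kac--Moody algebras. For $p\geq 2$ and $q\geq 6$, let $T(p,q)$ be the tree formed from three paths
\[ u_1,\dots,u_{c-1},\qquad y_1,\dots,y_p,\qquad z_1,\dots,z_q \]
by joining both $y_1$ and $z_1$ to $u_{c-1}$. Its Kac--Moody algebra over $k$ has Chevalley generators $e_t,f_t$, simple roots $\alpha_t$, root lattice $Q$, and Weyl group $W=\langle s_t\rangle$. The invariant form is normalized by $(\alpha_t,\alpha_t)=2$. It is positive definite on the span of the $\alpha_t$ with $t\neq u_{c-1}$. It is negative on the orthogonal line, because $\frac1{c-1}+\frac1{p+1}+\frac1{q+1}<1$.

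Let $\omega$ be the fundamental weight of $u_1$, and let $L=\bigoplus L_\nu$ be the irreducible module of highest weight $\omega$. The weight spaces $L_\nu$ with $\nu\in W\omega$ are lines. For a weight $\nu\neq\omega$ of $L$,
\begin{equation}\label{connected}
\text{the support of }\omega-\nu\text{ is connected and contains }u_1
\end{equation}
(see \cite[\S 11.2]{Kac}). In particular $(\omega,\omega-\nu)>0$. Applying $W$, we get
\begin{equation}\label{vertex}
(\tau,\tau-\nu)>0\quad\text{for all }\tau\in W\omega\text{ and all weights }\nu\neq\tau .
\end{equation}
Let $\eps_1$ be a highest weight vector, and set
\[ \eps_{j+1}=f_{u_j}\eps_j\ \ (j<c),\qquad \eta_i=f_{y_i}\cdots f_{y_1}\eps_c,\qquad \zeta_i=f_{z_i}\cdots f_{z_1}\eps_c,\]
\[ F=\langle\eps_1,\dots,\eps_c\rangle,\qquad F_y=F+\langle\eta_1,\dots,\eta_p\rangle,\qquad F_z=F+\langle\zeta_1,\dots,\zeta_q\rangle. \]
Then $F_y$ is the standard representation of the copy of $\mathfrak{sl}_{c+p}$ given by the nodes $u_j,y_i$. It is stable under every $e_t$, and under $f_t$ for $t\neq z_1$. The symmetric statements hold for $F_z$.

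For a $k$-algebra $A$, let $G(A)$ be the group of automorphisms of $L_A=A\otimes L$ generated by all $\exp(ae_t)$ and $\exp(af_t)$ with $a\in A$. It contains $\dot s_t=\exp(f_t)\exp(-e_t)\exp(f_t)$, which maps $L_\nu$ onto $L_{s_t\nu}$.

\begin{defn}
Fix $\sigma\in W\omega$, and let $\lambda:L_A\to A$ be the coordinate along the line $L_\sigma$. For $g\in G(A)$, let $C(g)$, $I(g)$, and $J(g)$ be the ideals generated by $\lambda(gF)$, $\lambda(gF_y)$, and $\lambda(gF_z)$, respectively.
\end{defn}

The next proposition is a form of the linkage of opposite Schubert varieties found in \cite{GNW24} and \cite{FNTW24}. We include a direct proof that works for all $c$.

\begin{prop}\label{link}
Let $A$ be a regular $k$-algebra and $g\in G(A)$, with $\grade C(g)\geq c$. Then $C(g):I(g)=J(g)$ and $C(g):J(g)=I(g)$. Each of $I(g)$ and $J(g)$ is perfect of grade $c$ or the unit ideal.
\end{prop}

\begin{proof}
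Multiplying $g$ on the left by elements $\dot s_t$, we may assume $\sigma=\omega$. Write $g$ as a product of generators. By Lemma \ref{standard}.ii., it suffices to treat the case where their parameters are distinct indeterminates adjoined to $A$. Set $h_j=\lambda(g\eps_j)$. We prove the conclusion, together with $\grade(h_1,\dots,h_j)\geq j$ for all $j\leq c$, by induction on the number of factors. For $g=1$, the element $h_1$ is a unit.

Let $X$ be a new indeterminate. Multiplying $g$ on the right by $\exp(Xe_t)$ changes none of the ideals involved. Let $g'=g\exp(Xf_t)$. This replaces at most one $h_j$ by an element $h_j+Xr$, which is again a nonzerodivisor modulo $(h_1,\dots,h_{j-1})$, and it preserves $(h_1,\dots,h_i)$ for $i\neq j$. So the grade conditions persist. The ideals $C,I,J$ change only if $t\in\{y_1,z_1\}$, and by symmetry we take $t=y_1$.

Work modulo $(h_1,\dots,h_{c-1})$. We have $I(g')=I(g)$ and $h_c'=h_c+X\lambda(g\eta_1)$. Lemma \ref{rankone} gives $h_c\,\lambda(g'\zeta_i)=h_c'\,\lambda(g\zeta_i)$ for all $i$. Since $h_c$ and $h_c'$ are nonzerodivisors in $I(g)$,
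\[ J(g')=\frac{h_c'}{h_c}\,J(g)=\frac{h_c'}{h_c}\,\bigl((h_c):I(g)\bigr)=(h_c'):I(g). \]
Thus $J(g')=C(g'):I(g')$, and Lemma \ref{standard}.i.\ gives the rest.
\end{proof}

\subsection{Lifting Homogeneous Links}
Our examples are built from $T_0=T(2,6)$, which is the diagram $E_{10}$ when $c=3$. We write $Q_0,W_0,L_0,G_0$ for the corresponding objects, and we assume from now on that $\sigma\in W_0\omega$. Longer arms are needed only to accommodate non-minimal generators. For any $T(p,q)$, the module $L_0$ is the sum of the $L_\nu$ with $\nu\in\omega+Q_0$.

Let $\hgt:Q\to\mathbb Z$ be additive, with $\hgt\alpha_t=1$ for $t\in T_0$. Its values at the other nodes may be any integers. Put
\[ \chi(\nu)=\hgt(\sigma-\nu), \]
and grade the $R$-module $L_R$ by placing $L_\nu$ in degree $\chi(\nu)$. Then $\lambda:L_R\to R$ preserves degrees.

\begin{defn}
The identity of $G(R)$ is \textit{homogeneous of type} $1\in W$. If $g$ is homogeneous of type $w$, then $g\dot s_t^{\pm1}$ is homogeneous of type $ws_t$. Also, $g\exp(ae_t)$ and $g\exp(a'f_t)$ are homogeneous of type $w$ whenever $a$ and $a'$ are forms of degrees $\hgt(w\alpha_t)$ and $-\hgt(w\alpha_t)$.
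\end{defn}

If $g$ is homogeneous of type $w$, then $gL_\nu$ lies in degree $\chi(w\nu)$. A homogeneous element always comes with a word as in the definition, so it also acts on the module of any larger diagram.

\begin{lem}\label{lift}
Let $g\in G_0(R)$ be homogeneous, and let $I(g)=I_0,I_1,\dots,I_l$ be a homogeneous linking sequence. For a suitable $T(p,q)$ and a suitable choice of $\hgt$, there are homogeneous elements $g=g_0,g_1,\dots,g_l$ of $G(R)$ with the following property. Put $V_j=g_j(R\otimes F_y)$ for even $j$ and $V_j=g_j(R\otimes F_z)$ for odd $j$. Then $\lambda(V_j)=I_j$, and for $j<l$ the vector $\theta_j=g_{j+1}\eps_1$ lies in $V_j\cap V_{j+1}$ and has $\lambda(\theta_j)\neq0$.
\end{lem}

\begin{proof}
Take $p=2+3l$ and $q=6+3l$. Each step will use three new nodes outside $T_0$. Call such a node \textit{fresh} if it has not yet been used. Suppose $g_j$ has been constructed from nodes that are not fresh, and has type $w$. Its homogeneity does not depend on the values of $\hgt$ at the fresh nodes. By symmetry, assume $j$ is even.

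If $c>3$, the number $3$ in the previous paragraph is to be replaced by $c$; that is, in general we take $p=2+cl$ and $q=6+cl$ and use $c$ nodes per step. Write $C_j=(h_1,\dots,h_c)$ with the $h_i$ homogeneous, and let $y_{m+1},\dots,y_{m+c}$ be the first $c$ fresh nodes of the $y$-arm. Then $\lambda(g_j\eta_i)=0$ for $i>m$, because $g_j$ does not change the coefficients of fresh simple roots in a weight. For the same reason, we can choose $\hgt\alpha_{y_{m+1}},\dots,\hgt\alpha_{y_{m+c}}$ in turn so that $g_j\eta_{m+i}$ has degree $\deg h_i$.

Write $h_i=\lambda(g_jv_i)$, where $v_i$ is an $R$-combination of $\eps_1,\dots,\eps_c,\eta_1,\dots,\eta_m$ and $g_jv_i$ is homogeneous of degree $\deg h_i$. There is a product $b$ of transvections and signed permutations of the basis of $F_y$ with $b\eps_i=\pm(\eta_{m+i}+v_i)$ for all $i\leq c$. Each transvection is a conjugate of some $\exp(ae_t)$ by elements $\dot s_{t'}$, and by the choice of degrees $g_{j+1}=g_jb$ is homogeneous. Now $g_{j+1}(R\otimes F_y)=V_j$ and $C(g_{j+1})=C_j$. Hence $J(g_{j+1})=I_{j+1}$ by Proposition \ref{link}, and $\lambda(\theta_j)=\pm h_1\neq0$.
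\end{proof}

\section{Special Classes of Licci Ideals}

In this section the diagram is $T_0$. We attach a family of ideals to each $w\in W_0$, find many $w$ for which these ideals have the right grade, and then choose one particular $w$.

\subsection{Admissible Elements}
Put $n_t(a)=\exp(ae_t)\dot s_t=\dot s_t\exp(-af_t)$. For a reduced word $w=s_{r_1}\cdots s_{r_l}$, let $X_w=\mathbb A^l$ parametrize the products
\[ g=n_{r_1}(a_1)\cdots n_{r_l}(a_l). \]
Give $a_i$ the degree $\hgt(s_{r_1}\cdots s_{r_{i-1}}\alpha_{r_i})$, which is positive. The factors for distinct non-adjacent nodes commute, and for adjacent nodes a computation in $SL_3$ gives
\[ n_s(a)n_t(b)n_s(a')=n_t(a')n_s(aa'-b)n_t(a). \]
So $X_w$ and its grading do not depend on the reduced word. If $ws_t>w$, then $X_{ws_t}=X_w\times\mathbb A^1$. Moving all the $\dot s_t$ to the right shows that
\begin{equation}\label{constant}
\text{the }w\omega\text{-component of }g\eps_1\text{ is a nonzero constant on }X_w .
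\end{equation}
For a subspace $D\subseteq L_0$, let $Z_w(D)=\{g\in X_w:\lambda(gD)=0\}$. Codimensions are computed over $\bar k$, and the empty set has infinite codimension.

\begin{defn}
The element $w$ is \textit{admissible} if $Z_w(F)$ has codimension at least $c$ and $Z_w(F_y+F_z)$ has codimension at least $c+1$.
\end{defn}

Let $\mathcal X_w$ be the affine space of tuples $(a_i)$ of forms of $R$ with the degrees above. Its points give homogeneous elements of $G_0(R)$ of type $w$. Evaluation at any nonzero point of $\bar k^d$ is a linear surjection $\mathcal X_w\to X_w$. So the usual dimension count shows that, if $w$ is admissible and $d\geq c$, there is a dense open set $\mathcal X_w^\circ$ on which
\begin{equation}\label{general}
\grade C(g)\geq c\qquad\text{and}\qquad\grade\bigl(I(g)+J(g)\bigr)\geq\min\{c+1,d\}.
\end{equation}

Let $D\subseteq L_0$ be a finite-dimensional subspace that is stable under the Borel subalgebra. Then so is $P_tD=\sum_i f_t^iD$. This space is stable under every $n_t(a)$, and it is spanned by the spaces $n_t(a)D$ as $a$ runs through any infinite set of scalars.

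Fix a sequence of nodes $(t_m)_{m\in\mathbb Z}$ of period $n$ such that
\begin{equation}\label{period}
\begin{gathered}
\sigma=s_{t_e}\cdots s_{t_1}\omega\ \text{ for some }e\leq n,\\
\text{and every node occurs at least twice in a period.}
\end{gathered}
\end{equation}
Let $E_j=\langle\eps_1,\dots,\eps_{j+1}\rangle$ for $0\leq j<c$, and $E_c=F+\langle\eta_1,\zeta_1\rangle$. Then $P_tE_{j-1}\subseteq E_j$ for all $t$. Put $D(m)=P_{t_m}\cdots P_{t_1}E_0$ for $m>0$ and $D(m)=E_0$ for $m\leq0$, and let
\[ D_j(m)=D(m+jn)+E_j\qquad(0\leq j\leq c). \]
Any $n-1$ consecutive terms of $(t_m)$ include every node. Therefore, for all $t$,
\begin{equation}\label{inclusions}
D_j(m-1)\subseteq D_j(m)\subseteq P_{t_m}D_j(m-1),\qquad P_tD_{j-1}(m)\subseteq D_j(m-1)\ \ (j\geq1).
\end{equation}
Define
\[ \cA_m=\{w\in W_0:\ \operatorname{codim}Z_w(D_j(m))\geq j+1\text{ for }0\leq j\leq c\}. \]
Then $\cA_{m-1}\subseteq\cA_m$. Since $D_j(-cn)=E_j$, every element of $\cA_{-cn}$ is admissible.

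Write $w*t$ for the longer of $w$ and $ws_t$. The next lemma is a dimension count in the style of Deodhar \cite{De85}.

\begin{lem}\label{push}
If $w\in\cA_m$, then $w*t\in\cA_m$ for every $t$, and $w*t_m\in\cA_{m-1}$. Moreover, $\cA_n=W_0$.
\end{lem}

\begin{proof}
Write $w*t=vs_t>v$, so that $w\in\{v,vs_t\}$, and let $Y_j=Z_v(P_tD_j(m))$. If $w=v$, then $Y_j\subseteq Z_w(D_j(m))$. If $w=vs_t$, then $Y_j\times\mathbb A^1\subseteq Z_w(D_j(m))$. In both cases $Y_j$ has codimension at least $j+1$ in $X_v$. Put $Y_{-1}=X_v$.

Let $D=D_j(m)$, or let $D=D_j(m-1)$ if $t=t_m$. By \eqref{inclusions} we have $P_tD=P_tD_j(m)$, and $D\supseteq P_tD_{j-1}(m)$ when $j\geq1$. The second fact shows that $Z_{vs_t}(D)\subseteq X_v\times\mathbb A^1$ projects into $Y_{j-1}$. The first shows that its fibers over points outside $Y_j$ are finite. Hence it has codimension at least $j+1$.

Finally, $L_\sigma\subseteq D(n)$ by \eqref{period}, so $1\in\cA_n$. The first assertion then gives $\cA_n=W_0$.
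\end{proof}

We now connect admissible elements by pushing a path outward through cosets of rank two, a device familiar from twin buildings \cite{MR95}.

\begin{lem}\label{connect}
Any $w,w'\in\cA_{-cn}$ are joined by a path $w=v_0,\dots,v_l=w'$ in $\cA_{-cn}$, where each $v_i^{-1}v_{i+1}$ is a simple reflection and $l\leq 6^{(c+1)n}(\ell(w)+\ell(w')+1)$.
\end{lem}

\begin{proof}
There is a path of length $\ell(w)+\ell(w')$ in $\cA_n=W_0$. Suppose we have a path of length $l$ in $\cA_m$, where $m>-cn$. Let $t=t_m$, and replace each vertex $v$ by $v*t\in\cA_{m-1}$. If $v$ and $vs_r$ are consecutive vertices, their replacements lie in the coset $v\langle s_r,s_t\rangle$, which has at most six elements. Each replacement is joined to the longest element of this coset by an ascending path of length at most $3$, and ascending paths stay in $\cA_{m-1}$ by Lemma \ref{push}. The endpoints $w,w'$ lie in $\cA_{m-1}$ and are equal or adjacent to their replacements. We obtain a path of length at most $6l+2$ in $\cA_{m-1}$. Repeat this $(c+1)n$ times.
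\end{proof}

\subsection{Construction of the Ideals}
The nodes $u_{c-2},u_{c-1},y_1,y_2,z_1,\dots,z_5$ form an affine diagram $S$ of type $E_8^{(1)}$. Let $\delta$ be its null root, in which $\alpha=\alpha_{u_{c-2}}$ has coefficient $3$. Fix a large integer $M$, and set
\[ \beta=\alpha+M\delta,\qquad w_\sigma=s_\beta\,s_{u_{c-3}}\cdots s_{u_1},\qquad\sigma=w_\sigma\omega .\]
(For $c=3$ this means $w_\sigma=s_\beta$.) Since $s_\beta=(s_\alpha s_{\delta-\alpha})^Ms_\alpha$, the reflection $s_\beta$ is a word of length $O(M)$ in the nodes of $S$.

For $\tau\in W_0\omega$, let $\ell(\tau)$ be the least length of an element $v$ with $v\omega=\tau$. This is also the number of positive real roots $\gamma$ with $(\tau,\gamma)<0$. For $0\leq i\leq M$ we have $(\sigma,\alpha+i\delta)=(1+3i)-2(1+3M)<0$. Also $\sigma=s_{u_{c-3}}\cdots s_{u_1}\omega-(1+3M)\beta$. Thus
\begin{equation}\label{sigma}
(\sigma,\beta)<0,\qquad\ell(\sigma)\geq M,\qquad\hgt(\omega-\sigma)=O(M^2).
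\end{equation}
Let one period $t_1,\dots,t_n$ consist of the above word for $w_\sigma$, read from right to left, followed by two copies of the list of all nodes of $T_0$. Then \eqref{period} holds and $n=O(M)$. Multiplying from left to right, define
\[ w_M=(s_{z_6}s_\beta)*t_n*t_{n-1}*\cdots*t_{1-cn}. \]
By Lemma \ref{push}, $w_M\in\cA_{-cn}$. Also $w_\sigma\in\cA_{-cn}$, because $Z_{w_\sigma}(E_0)=\emptyset$ by \eqref{constant}. Both elements have length $O(M)$. Let $w_M=v_0,\dots,v_l=w_\sigma$ be a path given by Lemma \ref{connect}, so that $l\leq 2^{O(M)}$.

For each $i$, one of the spaces $\mathcal X_{v_i}$ and $\mathcal X_{v_{i+1}}$ is the product of the other with an affine space. Projections are open and $k$ is infinite. Working backward from $i=l$, we see that a general $g_0\in\mathcal X_{w_M}$ extends to a sequence
\begin{equation}\label{chain}
g_i\in\mathcal X^\circ_{v_i},\qquad g_{i+1}=g_i\,n_{r_i}(a_i)^{\pm1},
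\end{equation}
where the $r_i$ are nodes and the $a_i$ are forms. Our ideal is $I=I(g_0)$.

\begin{thm}\label{main}
Fix $c\geq3$. There is a constant $K$ such that, for every field $k$ of characteristic zero, every $d\geq c$, and every $N\geq1$, the ring $R=k[x_1,\dots,x_d]$ contains a grade $c$ perfect ideal $I$, generated by $c+2$ forms of degree at most $KN^{2c+4}$, with these properties:
\begin{enumerate}[i.]
\item $I_\m$ is joined to a complete intersection by at most $KN$ links in $R_\m$;
\item $I$ is joined to a complete intersection by at most $K^N$ homogeneous links;
\item every sequence of homogeneous links from $I$ to a complete intersection contains $2^N$ consecutive ideals of initial degree greater than $2^N$.
\end{enumerate}
\end{thm}

In Section 4 we choose $M=O(N)$, show that $I=I(g_0)$ is proper, and prove iii. Once $I$ is proper, it is perfect of grade $c$ by Proposition \ref{link}. We prove the other assertions now.

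\begin{proof}[Proof of the degree bound and of i.\ and ii.]
The ideal $I$ is generated by forms of degree $\hgt(\sigma-w_M\nu)$, where $\nu$ runs through the $c+2$ weights of $F_y$. By construction, $w_M$ is a product of $O(1)$ simple reflections and $c+2$ elements of length $O(M)$ in the affine Weyl group of $S$. Each of the latter is an element of the finite Weyl group times a translation
\[ x\mapsto x+(x,\delta)\gamma-\bigl((x,\gamma)+\tfrac12(\gamma,\gamma)(x,\delta)\bigr)\delta ,\]
where $\gamma$ is a vector of length $O(M)$ in the $E_8$ lattice \cite[\S 6.5]{Kac}. So its matrix has entries $O(M^2)$, and the degrees are $O(M^{2c+4})$.

For ii., note that $n_t(a)$ preserves $R\otimes F_y$ or $R\otimes F_z$. Hence, in \eqref{chain}, $I(g_{i+1})=I(g_i)$ or $J(g_{i+1})=J(g_i)$. Moreover $C(g_l)=R$ by \eqref{constant}. Proposition \ref{link} therefore gives a homogeneous linking sequence from $I$ with at most $l\leq2^{O(M)}$ steps.

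For i., write $w_M^{-1}w_\sigma=s_{r_1}\cdots s_{r_m}$ with $m=O(M)$, and put $D^i=P_{r_{i+1}}\cdots P_{r_m}E_0$. The space $D^0$ contains the line of weight $w_M^{-1}\sigma$. The parameters of $g_0$ lie in $\m$, so modulo $\m$ the element $g_0$ maps this line onto $L_\sigma$. Thus $\lambda(g_0D^0)\not\subseteq\m$.

Starting from $g_0'=g_0$, we choose $g_i'=g_{i-1}'n_{r_i}(a)$, with $a\in k$, so that $\lambda(g_i'D^i)\not\subseteq\m$ and $\grade C(g_i')_\m\geq c$. We stop when $C(g_i')_\m$ is the unit ideal. The first condition excludes only finitely many $a$, because $D^{i-1}=P_{r_i}D^i$. So does the second: either $C$ is unchanged, or its last generator $h_c$ is replaced by $ah_c+h$ with $h$ independent of $a$, and each associated prime of $(h_1,\dots,h_{c-1})_\m$ contains this element for at most one $a$. Since $D^m=E_0$, we stop after at most $m$ steps. As before, this gives a linking sequence in $R_\m$ with at most $m$ steps.
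\end{proof}

\section{Proof of the Main Theorem}

We now turn an arbitrary homogeneous linking sequence into a path in $W_0\omega$. Let $\Omega$ be the Casimir tensor acting on $L\otimes L$. For $v\in L_\nu$ and $v'\in L_{\nu'}$ it is given by
\begin{equation}\label{casimir}
\Omega(v\otimes v')=(\nu,\nu')\,v\otimes v'+\sum_{\gamma}\sum_i e_\gamma^{(i)}v\otimes e_{-\gamma}^{(i)}v' ,
\end{equation}
where $\gamma$ runs through all roots and the $e^{(i)}_{\pm\gamma}$ are dual bases of the root spaces. It commutes with the Kac--Moody algebra \cite[Chapter 2]{Kac}, and hence with $G(A)$.

\begin{defn}
\leavevmode
\begin{enumerate}[i.]
\item A vector $\xi\in L_R$ is \textit{pure} if $\Omega(\xi\otimes\xi)=(\omega,\omega)\,\xi\otimes\xi$.
\item Let $\supp\xi$ be the set of weights $\nu$ for which the component $\xi_\nu$ is nonzero. Fix a translation invariant total order on $\omega+Q_0$ that refines $\chi$. If $\lambda(\xi)\neq0$, the \textit{leading weight} $\tau(\xi)$ is the largest element of $\supp\xi\cap(\omega+Q_0)$.
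\item Two elements of $W_0\omega$ are \textit{adjacent} if they are $v\omega$ and $vs_{u_1}\omega$ for some $v\in W_0$. A \textit{far path} is a sequence in $W_0\omega$ whose consecutive terms are equal or adjacent, and whose terms all satisfy $\ell(\tau)\geq M$.
\end{enumerate}
\end{defn}

The vector $\eps_1$ is pure. Over the fraction field of $R$, every nonzero vector of $R\otimes F_y$ or $R\otimes F_z$ lies in its orbit. So $g(R\otimes F_y)$ and $g(R\otimes F_z)$ consist of pure vectors for all $g\in G(R)$. We need the following two results, which are proved in Appendices A and B.

\begin{lem}\label{leading}
Let $\xi\in L_R$ be pure, with $\lambda(\xi)\neq0$.
\begin{enumerate}[i.]
\item We have $\tau(\xi)\in W_0\omega$. If $\nu\in W_0\omega\cap\supp\xi$ and $\nu\neq\tau(\xi)$, then $\chi(\tau(\xi))>\chi(\nu)$ and $\ell(\tau(\xi))>\ell(\nu)$.
\item If $\xi'$ and $\xi+\xi'$ are also pure and $\lambda(\xi')\neq0$, then $\tau(\xi)$ and $\tau(\xi')$ are equal or adjacent.
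\end{enumerate}
\end{lem}

\begin{prop}\label{divergence}
There is a constant $\kappa>0$, depending only on $c$, such that for large $M$ every far path from $w_M\omega$ to $\sigma$ has at least $2^{\kappa M}$ terms.
\end{prop}

Put $B=\lfloor2^{\kappa M/(c+9)}\rfloor$. In what follows, how large $M$ must be depends only on $c$.

\begin{prop}\label{barrier}
Let $M$ be large. Let $g\in G_0(R)$ be homogeneous of type $w_M$, and assume that $\sigma$ and $w_M\omega$ lie in $\supp(g\eps_1)$. Then every homogeneous linking sequence starting from $I(g)$ contains $B$ consecutive ideals of initial degree greater than $B$.
\end{prop}

\begin{proof}
Let $I_0,\dots,I_l$ be such a sequence, and take $V_j$ and $\theta_j$ from Lemma \ref{lift}. Choose a homogeneous $\xi_j\in V_j$ such that $\lambda(\xi_j)$ is a nonzero form of least degree in $I_j$, and put $\tau_j=\tau(\xi_j)$. The $\tau_j$-coordinate of $\xi_j$ is a nonzero form of degree $\indeg I_j-\chi(\tau_j)$. Hence
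\begin{equation}\label{degree}
\chi(\tau_j)\leq\indeg I_j .
\end{equation}
Consider the sequence
\begin{equation}\label{path}
\tau(g\eps_1),\ \tau_0,\ \tau(\theta_0),\ \tau_1,\ \dots,\ \tau(\theta_{l-1}),\ \tau_l .
\end{equation}
Consecutive terms come from vectors in a common $V_j$, and each of these vectors has $\sigma$ in its support. By Lemma \ref{leading} and \eqref{sigma}, this is a far path.

We identify its endpoints. Since $I_l=R$, we have $\chi(\tau_l)\leq0=\chi(\sigma)$, so $\tau_l=\sigma$ by Lemma \ref{leading}.i. Similarly, $g\eps_1$ is homogeneous of degree $\chi(w_M\omega)$, so $\chi(\tau(g\eps_1))\leq\chi(w_M\omega)$. As $w_M\omega$ is in its support, $\tau(g\eps_1)=w_M\omega$.

Call $j$ \textit{low} if $\indeg I_j\leq B$. The index $l$ is low. For large $M$ so is $0$, because $\indeg I_0\leq\chi(w_M\omega)=O(M^{2c+4})$. If $j$ is low, then $\hgt(\omega-\tau_j)\leq2B$ by \eqref{sigma} and \eqref{degree}. Since $\omega-\tau_j$ is a nonnegative integer combination of $c+7$ simple roots, the low indices give at most $(2B+1)^{c+7}$ different weights $\tau_j$.

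Suppose the conclusion fails. Then successive low indices differ by at most $B$, so the corresponding weights are at most $2B$ steps apart in \eqref{path}. Whenever two low indices give the same weight, delete the loop between them. What remains is a far path from $w_M\omega$ to $\sigma$ with at most $(2B+1)^{c+8}$ terms. For large $M$ this number is less than $2^{\kappa M}$, which contradicts Proposition \ref{divergence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.iii]
Choose $M=O(N)$ so that Proposition \ref{barrier} applies and $B\geq2^N$. The element $g_0$ satisfies the hypotheses of that proposition. Indeed, $w_M\omega\in\supp(g_0\eps_1)$ by \eqref{constant}, and $\lambda(g_0\eps_1)\neq0$ because $g_0$ is general and $Z_{w_M}(E_0)\neq X_{w_M}$. In particular $I\neq R$, since otherwise $I$ alone would be a linking sequence. Part iii.\ follows.
\end{proof}

\begin{rem}
If the degrees of $C_{j+1}$ do not exceed those of $C_j$, then $I_{j+2}/C_{j+1}\cong(I_j/C_j)(h)$ with $h\geq0$, and so $\indeg I_{j+2}\leq\indeg I_j$. Thus for large $N$ our ideals are not sequentially bounded licci, however the first link is chosen.
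\end{rem}

\begin{cor}\label{points}
For every $N$, there is a reduced zero-dimensional subscheme of $\mathbb P^c_k$ of degree $O(N^{2c(c+2)})$ whose ideal is homogeneously licci and satisfies Theorem \ref{main}.iii.
\end{cor}

\begin{proof}
Take the ideal $I=I(g_0)$ for $d=c+1$ and $N+1$. By \eqref{general}, it agrees with $C(g_0)$ at each point of $V(I)\subseteq\mathbb P^c$. Choose $c$ general forms in $I$ of degree one more than the largest degree of the given generators. They generate $I$ at each point of $V(I)$, and by Bertini's theorem they meet transversally elsewhere. The residual scheme is therefore reduced. It is directly linked to $V(I)$, so it has the stated properties.
\end{proof}

Recall that $I''$ comes from $I'$ by an \textit{ascending elementary biliaison} if both contain a homogeneous complete intersection $C$ of grade $c-1$ and $I''/C\cong(I'/C)(-h)$ with $h\geq0$. This is a composition of two homogeneous links, and $\indeg I'\leq\indeg I''$. Basic double links are a special case (see \cite{Mi98}). We say that $I'$ is a \textit{deformation} of $I$ if the two are fibers, at rational points, of a flat family of graded quotients of $R$ over a smooth connected curve.

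\begin{cor}\label{LR}
Every deformation $I'$ of the ideal $I=I(g_0)$ satisfies Theorem \ref{main}.iii. Hence, for large $N$, no deformation of $I$ comes from a complete intersection by a sequence of ascending elementary biliaisons.
\end{cor}

\begin{proof}
By Lemma \ref{standard}, a sequence of homogeneous links from $I'$ to a complete intersection lifts flatly over the local ring of the curve at the point of $I'$. This gives such a sequence for the generic fiber, with the same Hilbert functions. So it suffices to treat the generic fiber. Let $(\cO,\pi)$ be the local ring at the point of $I$, and let $\tilde R=\cO\otimes R$.

Let $g$ be one of the $g_i$ in \eqref{chain}. Call $I(g)$ \textit{versal} if each of its flat homogeneous lifts to $\tilde R$ equals $I(\tilde g)$, for some homogeneous $\tilde g\in G_0(\tilde R)$ of type $v_i$ that reduces to $g$. Define versality for $J(g)$ in the same way. The unit ideal is versal. If an ideal is unchanged from $g_i$ to $g_{i+1}$, then so is its versality, since we may multiply $\tilde g$ by $n_{r_i}(a_i)^{\pm1}$.

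We claim that if $J(g)$ is versal, then so is $I(g)$. We may assume that $I(g)$ is proper. Let $\tilde I$ be a lift, and lift $\lambda(g\eps_j)$ to a form $\tilde h_j\in\tilde I$ for $j\leq c$. By Lemma \ref{standard}, $\tilde J=(\tilde h):\tilde I$ is a flat lift of $J(g)$, so $\tilde J=J(\tilde g)$ for some $\tilde g$. Now
\[ \tilde h_j-\lambda(\tilde g\eps_j)\in\tilde J\cap\pi\tilde R=\pi\tilde J. \]
Hence $\tilde h_j=\lambda(\tilde g(\eps_j+\pi\phi_j))$, where $\phi_j\in\tilde R\otimes F_z$ and $\tilde g\phi_j$ is homogeneous of degree $\deg\tilde h_j$. The $F$-components of the vectors $\eps_j+\pi\phi_j$ form a matrix whose determinant has degree $0$ and is $1$ modulo $\pi$. After changing the generators of $(\tilde h)$, we may therefore assume that each $\phi_j$ is a combination of the $\zeta_i$. Let $b$ be the product of transvections given by $\eps_j\mapsto\eps_j+\pi\phi_j$. Then $C(\tilde gb)=(\tilde h)$ and $J(\tilde gb)=\tilde J$, so $I(\tilde gb)=(\tilde h):\tilde J=\tilde I$. This proves the claim, and its converse follows by symmetry.

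By descending induction on $i$, the ideal $I(g_0)$ is versal. So Proposition \ref{barrier}, over the fraction field of $\cO$, applies to the generic fiber. This proves the first statement. For the second, a sequence of ascending biliaisons would give a sequence of links in which every other ideal has initial degree at most $\indeg I'=\indeg I\leq2^N$.
\end{proof}

\section{Hilbert Functions of Licci Monomial Ideals}

In this section $k$ is any infinite field and $R=k[x,y,z]$. We write $[a]=1+t+\dots+t^{a-1}$, and $\Delta H(j)=H(j)-H(j-1)$.

Suppose $C\subseteq I'$ is generated by a regular sequence of degrees $a,b$, and $u$ is a linear form that is regular on $R/C$. If $I'$ is homogeneous and $\m$-primary, the basic double link $uI'+C$ is joined to $I'$ by two homogeneous links. Its quotient has Hilbert series $[a][b]+tH_{R/I'}(t)$; see \cite{Mi98}.

\begin{prop}[\cite{HU07}]\label{HU}
Let $J$ be an $\m$-primary monomial ideal, and let $J^\#$ be generated by the minimal generators of $J$ that are not pure powers. If $J^\#$ has grade at least $2$, then $J_\m$ is not licci.
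\end{prop}

So if $J$ is licci, some variable divides every element of $J^\#$. If this variable is $x$, then
\begin{equation}\label{peel}
J=xJ'+(y^a,z^b),
\end{equation}
where $y^a,z^b$ are minimal generators of $J$, and $J'=J:x$ is licci or the unit ideal.

\begin{lem}\label{cyclic}
Let $J$ be an $\m$-primary licci monomial ideal containing $x^2$. Put $\mathfrak a=J\cap k[y,z]$ and $\mathfrak b=(J:x)\cap k[y,z]$. Then $\mathfrak b/\mathfrak a$ or its $k$-dual is a cyclic $k[y,z]$-module.
\end{lem}

\begin{proof}
If $x\in J$, then $\mathfrak b=k[y,z]$. If $x$ divides $J^\#$, then $\mathfrak a$ is a complete intersection, so every submodule of $k[y,z]/\mathfrak a$ has a cyclic dual. Otherwise we may assume $J=yJ'+(x^2,z^b)$ with $J'=J:y$ proper. Every monomial of $\mathfrak b$ outside $\mathfrak a$ is then divisible by $y$. Hence multiplication by $y$ identifies the corresponding module for $J'$ with $\mathfrak b/\mathfrak a$, and we conclude by induction on the colength.
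\end{proof}

\begin{thm}\label{hilb}
The ideal $I=(xz,\,y^4,\,(x+z)y^3,\,y^2z^2,\,x^7,\,yz^{10},\,z^{13})$ is homogeneously licci, and $R/I$ has Hilbert function
\[ H=(1,3,5,7,6,5,5,4,3,2,2,1,1). \]
No licci monomial ideal of $R$ has this Hilbert function.
\end{thm}

\begin{proof}
Three basic double links lead from a complete intersection to $I$:
\[ I_1=y(x,y,z^8)+(x,z^{11}),\qquad I_2=zI_1+(y^3,x^6),\qquad I=(x+z)I_2+(xz,y^4). \]
So $I$ is homogeneously licci. The Hilbert series of $R/I$ is $[2][4]+t[3][6]+t^2[11]+t^3[8]$, which gives $H$.

Suppose $J$ is a licci monomial ideal with Hilbert function $H$. It has exactly one minimal generator of degree at most $3$, and this is a quadric. We may assume it is $xy$ or $x^2$.

\medskip
\noindent\textbf{Case 1:} $xy\in J$. We may assume that \eqref{peel} holds, with $a,b\geq4$ and $y\in J'$. The Hilbert function $H'$ of $R/J'$ is that of a quotient of $k[x,z]$. The first difference of $[a][b]$ is at least $-1$ everywhere, and equals $-1$ for $\max\{a,b\}\leq j<a+b$. Since $\Delta H(4)=-1$, we get $\Delta H'(3)\leq0$. By Macaulay's theorem, $\Delta H'(j)\leq0$ for all $j\geq3$. Thus $\Delta H$ is negative in at least four consecutive degrees. But it is negative only in degrees $4,5,7,8,9,11,13$.

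\medskip
\noindent\textbf{Case 2:} $x^2\in J$. Let $H_{\mathfrak a}$ and $H_{\mathfrak b}$ be the Hilbert functions of $k[y,z]/\mathfrak a$ and $k[y,z]/\mathfrak b$. Let $\Gamma=H_{\mathfrak a}-H_{\mathfrak b}\geq0$ be that of $\mathfrak b/\mathfrak a$. Then
\[ H(j)=H_{\mathfrak a}(j)+H_{\mathfrak b}(j-1),\qquad H_{\mathfrak a}(3)=4,\qquad\Gamma(j)=0\ \text{ for }j\leq2 .\]
Since $H_{\mathfrak a}(5)\leq5$, both $H_{\mathfrak a}$ and $H_{\mathfrak b}$ are non-increasing from degree $4$ on. For $j=6,10,12$ we have $H(j)=H(j-1)$. For these $j$ it follows that
\[ H_{\mathfrak a}(j)=H_{\mathfrak a}(j-1),\qquad H_{\mathfrak b}(j-1)=H_{\mathfrak b}(j-2),\qquad\Gamma(j-1)\equiv H(j)\pmod 2 .\]
So $\Gamma(5)$ and $\Gamma(11)$ are odd, and $\Gamma(9)\in\{0,2\}$. By Lemma \ref{cyclic} the support of $\Gamma$ is an interval, so $\Gamma(9)=2$. Then $H_{\mathfrak b}(9)=0$, and $\Gamma$ ends with the values $2,1,1$ in degrees $10,11,12$. The Hilbert function of a cyclic module cannot begin with $1,1,2$. So the dual of $\mathfrak b/\mathfrak a$ is not cyclic, and $\mathfrak b/\mathfrak a$ itself is.

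Therefore $\Gamma(3)\leq1$, which gives $H_{\mathfrak b}(3)\geq3$ and $H_{\mathfrak a}(5)\leq H_{\mathfrak a}(4)\leq3$. On the other hand, $H_{\mathfrak a}(5)+H_{\mathfrak b}(5)=5$ and $H_{\mathfrak a}(5)\geq H_{\mathfrak b}(5)$. Hence $H_{\mathfrak a}(4)=H_{\mathfrak a}(5)=3$ and $H_{\mathfrak b}(4)=H_{\mathfrak b}(5)=2$. Thus $\Gamma(4)=\Gamma(5)=1$. By Macaulay's theorem, $\Gamma(j)\leq1$ for all $j\geq5$, which contradicts $\Gamma(9)=2$.
\end{proof}

\appendix

\section{Quadratic Relations and Leading Weights}

The equation that defines pure vectors is due to Kostant; see \cite{PK83} for the Kac--Moody case. Lemma \ref{leading}.i.\ is a version of the description of weight polytopes by Gelfand and Serganova \cite{GS87}. We derive what we need directly from \eqref{casimir}.

\begin{lem}\label{rankone}
Let $g\in G(A)$ and $\mu=\lambda\circ g$. Then for every $i$,
\[ \mu(\eps_c)\,\mu(f_{y_1}\zeta_i)\equiv\mu(\eta_1)\,\mu(\zeta_i)\quad\text{modulo }\bigl(\mu(\eps_1),\dots,\mu(\eps_{c-1})\bigr). \]
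The same holds with the two arms exchanged.
\end{lem}

\begin{proof}
We may assume $\sigma=\omega$. The operator $\Omega$ preserves total weights, acts on $\eps_1\otimes\eps_1$ by $(\omega,\omega)$, and commutes with $g$. Hence $(\mu\otimes\mu)\circ\Omega=(\omega,\omega)\,\mu\otimes\mu$.

Let $\gamma_1=\alpha_{y_1}$ and $\gamma_2=\alpha_{z_1}+\dots+\alpha_{z_i}$. The corresponding copies of $\mathfrak{sl}_2$ commute, and $\eps_c$ is a highest weight vector of weight $1$ for each. Put $\theta=f_{y_1}\zeta_i$ and $F'=\langle\eps_1,\dots,\eps_{c-1}\rangle$. We compute $\Omega(\eps_c\otimes\theta)$ modulo $F'\otimes L+L\otimes F'$.

Let $\gamma$ be a positive root. Then $e_\gamma\eps_c\in F'$, so only the terms $e_{-\gamma}\eps_c\otimes e_\gamma\theta$ can contribute. The weight of $\theta$ is $\omega-\sum_j\alpha_{u_j}-\gamma_1-\gamma_2$. If the support of $\gamma$ contains some $u_j$, then $e_\gamma\theta\in F'$ by \eqref{connected}. Otherwise $\gamma$ is supported on the $y$-arm or the $z$-arm, and by \eqref{connected} the term vanishes unless $\gamma\in\{\gamma_1,\gamma_2\}$. Therefore
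\[ \Omega(\eps_c\otimes\theta)\equiv\bigl((\omega,\omega)-2\bigr)\,\eps_c\otimes\theta+\eta_1\otimes\zeta_i+\zeta_i\otimes\eta_1 .\]
Now apply $\mu\otimes\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{leading}]
To prove i., let $\Pi$ be the convex hull of $\supp\xi\cap(\omega+Q_0)$. It is a face of the convex hull of $\supp\xi$. Let $\nu\in W_0\omega\cap\supp\xi$; for example, $\nu=\sigma$. By \eqref{vertex}, $\nu$ is a vertex of $\Pi$. If $\nu\neq\tau(\xi)$, then $\Pi$ has an edge $[\nu,\nu'']$ with $\nu''>\nu$. Let $\nu'\neq\nu$ be the point of $\supp\xi$ on this edge that is nearest to $\nu$, and put $\gamma=\nu-\nu'$.

Two elements of $\supp\xi$ with sum $\nu+\nu'$ must lie on the edge, so they are $\nu$ and $\nu'$. The component of the purity equation in $L_\nu\otimes L_{\nu'}$ therefore reads
\[ (\nu,\nu-\nu')\ \xi_\nu\otimes\xi_{\nu'}=\sum_ie^{(i)}_\gamma\xi_{\nu'}\otimes e^{(i)}_{-\gamma}\xi_\nu .\]
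The left side is nonzero by \eqref{vertex}, so $\gamma\in Q_0$ is a root. Since $\nu''$ is a vertex, the component in $L_{\nu''}\otimes L_{\nu''}$ gives $(\nu'',\nu'')=(\omega,\omega)=(\nu,\nu)$. Writing $\nu''=\nu-m\gamma$ with $m>0$, we obtain
\[ m(\gamma,\gamma)=2(\nu,\gamma)>0. \]
Thus $\gamma$ is a real root, and $\nu''=s_\gamma\nu\in W_0\omega$. Because $\nu''>\nu$, the root $\gamma$ is positive, so $\chi(\nu'')>\chi(\nu)$. If $v\omega=\nu''$, then $v^{-1}\gamma$ is negative since $(\nu'',\gamma)<0$, and so $s_\gamma v$ is shorter than $v$. Hence $\ell(\nu'')>\ell(\nu)$. Repeating the argument from $\nu''$, we reach $\tau(\xi)$ in finitely many steps.

To prove ii., assume that $\tau=\tau(\xi)$ and $\tau'=\tau(\xi')$ are distinct. By polarization, $\Omega$ acts on $\xi\otimes\xi'+\xi'\otimes\xi$ by the scalar $(\omega,\omega)$. By the maximality of $\tau$ and $\tau'$, the component of this tensor of total weight $\tau+\tau'$ is $\xi_\tau\otimes\xi'_{\tau'}+\xi'_{\tau'}\otimes\xi_\tau$. The argument above, with $m=1$, shows that $\gamma=\tau-\tau'$ is a real root with $(\tau,\gamma)=1$.

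Acting by $W_0$, we may assume $\tau=\omega$. Then $\alpha_{u_1}$ has coefficient $1$ in $\omega-\tau'$. The reflections $s_t$ with $t\neq u_1$ fix $\omega$ and this coefficient. Applying them, we may assume that $(\tau',\alpha_t)\geq0$ for all $t\neq u_1$ in $T_0$. The weight $\tau'\neq\omega$ is not dominant for $T_0$, so $(\tau',\alpha_{u_1})<0$. By \eqref{connected}, $s_{u_1}\tau'=\omega$.
\end{proof}

\section{Paths in Hyperbolic Space}

Here we prove Proposition \ref{divergence}. The argument is an explicit instance of the exponential divergence of relatively hyperbolic groups; compare \cite{Si12}.

The form on $Q_0\otimes\mathbb R$ has signature $(c+6,1)$. Let $o$ be the vector with $(o,o)=-1$ that is orthogonal to $\alpha_t$ for all $t\neq u_{c-1}$ and has $(o,\alpha_{u_{c-1}})>0$. The sheet $\HH$ of $\{x:(x,x)=-1\}$ that contains $o$ is a real hyperbolic space, on which $W_0$ acts by isometries. For $x\in\HH$, the form
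\[ q_x(v)=(v,v)+2(v,x)^2 \]
is positive definite, and $(v,v')^2\leq q_x(v)q_x(v')$.

Let $\mathcal N$ be the set of nonzero isotropic vectors of $Q_0$. Both $\delta$ and $\delta'=s_{z_6}\delta=\delta+\alpha_{z_6}$ lie in $\mathcal N$, and they define distinct points at infinity of $\HH$. Fix a point $p_*$ on the geodesic that joins them. Choose $0<\epsilon\leq\frac12$ so small that the $W_0$-stable set
\[ Y=\{x\in\HH:\ |(x,v)|\geq\epsilon\text{ for all }v\in\mathcal N\} \]
contains $o$ and the unit ball around $p_*$. This is possible because $2(x,v)^2=q_x(v)$ for $v\in\mathcal N$. None of these choices depends on $M$.

\begin{lem}\label{walls}
For each $\rho>0$ there is a number $K_\rho$ such that, for every $p\in Y$, at most $K_\rho$ real roots $\gamma$ have a wall $\gamma^\perp$ that meets the ball of radius $\rho$ around $p$.
\end{lem}

\begin{proof}
Such a root has $q_p(\gamma)\leq2+4\sinh^2\rho$. Every nonzero $v\in Q_0$ has $q_p(v)\geq2\epsilon^2$. Indeed, this holds by the definition of $Y$ if $v$ is isotropic, and otherwise $q_p(v)\geq|(v,v)|\geq1$. The bound follows by comparing volumes in the Euclidean space with norm $q_p$.
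\end{proof}

\begin{lem}\label{thin}
Let $x,x',x''\in Y$ and $p\in[x,x'']\cap Y$. Then some point of $([x,x']\cup[x',x''])\cap Y$ lies within distance $3$ of $p$.
\end{lem}

\begin{proof}
Triangles in $\HH$ are $1$-thin, so one of the other two sides contains a point $p'$ within distance $1$ of $p$. Suppose $p'\notin Y$, and choose a primitive $v\in\mathcal N$ with $|(p',v)|<\epsilon$.

Along a geodesic with arc length $s$, the function $|(\cdot,v)|$ has the form $ae^s+be^{-s}$ with $a,b\geq0$. In particular $|(p',v)|\geq\epsilon/e$. Parametrize the side that contains $p'$ so that $p'$ corresponds to $s=0$ and $a\geq b$. Then $a\geq\epsilon/(2e)$, so the function first reaches the value $\epsilon$, for $s>0$, at a point $p''$ with $s\leq\log(2e)<2$. This point lies on the side, because the endpoints of the side are in $Y$.

It remains to see that $p''\in Y$. If $v'\in\mathcal N$ has $|(p'',v')|<\epsilon$, then
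\[ |(v,v')|\leq\sqrt{q_{p''}(v)q_{p''}(v')}<2\epsilon^2<1, \]
so $(v,v')=0$. In this signature, orthogonal isotropic vectors are proportional. So $v'$ is a nonzero integer multiple of $v$, and $|(p'',v')|\geq\epsilon$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divergence}]
For $\tau\in W_0\omega$, consider the convex set
\[ \cS(\tau)=\{x\in\HH:\ (x,\gamma)\leq0\text{ for every real root }\gamma\text{ with }(\tau,\gamma)<0\}. \]
Since $\omega$ and $o$ are dominant, $vo\in\cS(v\omega)$ for all $v\in W_0$. Since $s_{u_1}o=o$, the sets $\cS(\tau)$ and $\cS(\tau')$ share a point of $W_0o$ whenever $\tau$ and $\tau'$ are equal or adjacent. Also, $(o,\gamma)\geq0$ for every positive root $\gamma$. Hence
\begin{equation}\label{cross}
\text{every path in }\HH\text{ from }o\text{ to }\cS(\tau)\text{ meets at least }\ell(\tau)\text{ walls.}
\end{equation}
Let $\tau_1=w_M\omega,\dots,\tau_l=\sigma$ be a far path. Choose points $x_0=w_Mo,\ x_1,\dots,x_l=w_\sigma o$ of $W_0o\subseteq Y$ such that $[x_{i-1},x_i]\subseteq\cS(\tau_i)$ for all $i$.

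\medskip
\noindent\textbf{Step 1:} For large $M$, the segment $[x_0,x_l]$ passes within distance $1$ of $p_*$.

By \eqref{sigma} we have $(x_l,\beta)\leq0$. The inverse of $s_{z_6}s_\beta$ sends the positive root $s_{z_6}\beta$ to $-\beta$. The element $w_M$ is obtained from $s_{z_6}s_\beta$ by right multiplications that increase the length, so $w_M^{-1}s_{z_6}\beta$ is also negative. Hence $(s_{z_6}x_0,\beta)\leq0$.

Pass to the Klein model, by scaling points so that $(x,o)=-1$. Its closure is a compact ball. On this ball $(x,\delta)\geq0$, with equality only at the boundary point defined by $\delta$. The inequality $(x,\alpha+M\delta)\leq0$ forces $(x,\delta)=O(1/M)$. Thus, as $M\to\infty$, the points $x_l$ and $x_0$ converge to the boundary points defined by $\delta$ and $\delta'$. The segments between them converge to the geodesic through $p_*$, which proves the claim.

\medskip
\noindent\textbf{Step 2:} Bisection.

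By Step 1 there is a point $p_0\in[x_0,x_l]\cap Y$ within distance $1$ of $p_*$. Suppose $p_j\in[x_a,x_b]\cap Y$ with $b-a\geq2$. Apply Lemma \ref{thin} to $x_a$, $x_{\lfloor(a+b)/2\rfloor}$, $x_b$. This gives a point $p_{j+1}\in Y$, within distance $3$ of $p_j$, on one of the two new segments. After $m\leq\lceil\log_2l\rceil$ steps we reach a point $p_m\in[x_{i-1},x_i]\subseteq\cS(\tau_i)$ for some $i$.

Put $\rho=\operatorname{dist}(o,p_*)+1$. By Lemma \ref{walls}, the broken geodesic through $o,p_0,\dots,p_m$ meets at most $K_\rho+mK_3$ walls. By \eqref{cross},
\[ M\leq\ell(\tau_i)\leq K_\rho+K_3\lceil\log_2l\rceil .\]
So $l\geq2^{\kappa M}$ for large $M$, with $\kappa=1/(2K_3)$.
\end{proof}

\end{document}
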